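\documentclass[final,5p,times,twocolumn]{elsarticle}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\journal{Physics Letters A}

\begin{document}

\begin{frontmatter}

\title{Stretched exponential recurrence of particles in oval billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recurrence time distribution $P(n)$ is studied rigorously for open oval billiards. We construct analytic, strictly convex ovals in which the stickiness of a KAM island obeys a stretched exponential law at all large times, with exponent exactly $1/2$. Up to bounded factors: (i) $P(n)=\exp(-\lambda\sqrt{An})$ when the hole is the exterior of a thin collar of the island and; (ii) $P(n)=n^{1/4}\exp(-2\sqrt{\lambda\kappa n})$ for a beam injected through a small hole in the boundary. Here $\lambda$ is the Lyapunov exponent of the major axis orbit, and $A$ and $\kappa$ are read off from the motion on the border of the island. When all injection angles are allowed, glancing orbits impose a power law lower bound, for both static and time dependent boundaries.
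\end{abstract}

\begin{keyword}
Billiards; Escape of particles; Stickiness; Stretched exponential
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec1}

A billiard consists of a point particle that moves freely in a domain and is reflected specularly at its boundary \cite{Tab}. The ellipse is integrable, while a typical oval has a mixed phase space in which KAM islands, invariant spanning curves and chaotic layers coexist \cite{Berry}. A standard way to probe this structure, with applications to optical and acoustic cavities, is to open a hole \cite{APT}. Particles are injected through it, and one records the fraction $P(n)$ that has not returned after $n$ collisions.

For hyperbolic dynamics $P(n)$ decays exponentially. Islands trap nearby orbits for long times, and the usual expectation is then a power law. This is supported by numerical and scaling studies of hierarchical borders \cite{CS,CK}, by the analysis of sharp borders \cite{AMK,Det}, and by rigorous results for maps with a neutral fixed point \cite{EL}.

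A different law was observed by Leonel and Dettmann \cite{LD} in the oval $R=1+\epsilon\cos(p\theta)$. For $p=3$ they fitted a power law of exponent $2.431$ at $\epsilon=0.07$, but at $\epsilon=0.1$ they fitted
\begin{equation}
P=P_0\exp(b\,n^\gamma),\qquad \gamma\approx0.47,
\label{fit}
\end{equation}
over roughly $500<n<1500$. They associated this with one prominent group of islands. A similar decay had appeared in the bouncer model \cite{DL}. There, a heuristic argument based on Fermi acceleration accounts for a stretched exponential in continuous time, but the one seen near the island was left unexplained, as was the question of whether $\gamma$ is exactly $1/2$. To our knowledge, no smooth area preserving map has been shown to have an island with stretched exponential stickiness.

The islands considered here are bounded by a non-split separatrix. The closest earlier work is that of Katok and Krikorian \cite{KK}, who analysed a logarithmic return map near such a curve. They proved that invariant circles accumulate on it in a perturbative setting, and gave a smooth example with no nearby circles by producing an orbit that approaches the separatrix. Kong and Wang \cite{KW} showed that circles accumulate when the transition along the separatrix is close to a translation, assuming a linearizable saddle. These results concern the existence of invariant curves rather than recurrence statistics. Billiards with non-smooth invariant curves were obtained from the string construction by Arnold and Bialy \cite{AB} and, for rotation number $1/2$, by Baranzini \cite{Bar}. Our tables are of the same kind.

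In this paper we prove that Eq.~(\ref{fit}) with $\gamma=1/2$ is the true asymptotic law, up to bounded factors, for the stickiness of an island in certain analytic ovals, and we compute $b$. The mechanism is simple. At a distance of order $e^{-\lambda d}$ from the separatrix, one loop along it takes $d$ collisions, and of order $d$ loops are needed to arrive and to leave. A fraction $e^{-\lambda d}$ of the particles therefore stays for a time of order $d^2$. The main difficulty is to exclude every slower mechanism, such as secondary islands. Our ovals are specially constructed and are not those of Ref.~\cite{LD}. For the latter we prove that both reported fits must fail at long times.

In Sec.~\ref{sec2} we build the ovals and derive the mapping near the separatrix. The two stretched exponential laws are proved in Sec.~\ref{sec3}. Section~\ref{sec4} treats glancing particles, allowing the boundary to move, and Sec.~\ref{sec5} contains our conclusions. We write $X\asymp Y$ when $X/Y$ stays between two positive constants, and $\|x\|$ for the distance from $x$ to the nearest integer.

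\section{The static oval billiard, the separatrix and the mapping}
\label{sec2}

We describe a chord by its direction $\phi$ and its angular momentum $J$ about the origin, at unit speed. The billiard map $T$ preserves the area $d\phi\,dJ$. The boundary is centrally symmetric, with support function $\sigma(\chi)$, where $\chi$ is the direction of the outer normal. Its radius of curvature is $\sigma+\sigma''$. A collision at $\chi$ with angle of incidence $\beta$ is given by
\begin{multline}
T:(\chi+\beta,\ \sigma\sin\beta-\sigma'\cos\beta)\\
\mapsto(\chi-\beta+\pi,\ \sigma\sin\beta+\sigma'\cos\beta).
\label{T}
\end{multline}
Let $f$ be the same map with the term $\pi$ omitted. It agrees with $T$ once $\phi$ and $\phi+\pi$ are identified.

We prescribe an invariant curve and solve for the boundary. Let $j(\phi)$ be smooth and positive on $(0,\pi)$, with $j(\phi+\pi)=-j(\phi)$ and $0<j'(0)<1$. Consider the equations
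\begin{equation}
\begin{split}
\sigma\cos\beta&=1-\frac12\int_{\chi-\beta}^{\chi+\beta}j(\phi)\,d\phi,\\
2\sigma\sin\beta&=j(\chi+\beta)+j(\chi-\beta)
\end{split}
\label{string}
\end{equation}
for $\sigma(\chi)$ and $\beta(\chi)$. Differentiating the first and using the second gives $2\sigma'\cos\beta=j(\chi-\beta)-j(\chi+\beta)$, hence
\begin{equation}
j(\chi\pm\beta)=\sigma\sin\beta\mp\sigma'\cos\beta .
\label{inv}
\end{equation}
Thus $f$ preserves the curve $J=j(\phi)$ and acts on it by $g:\chi+\beta\mapsto\chi-\beta$. Differentiating Eq.~(\ref{inv}) gives
\begin{equation}
\begin{split}
\ell_\pm(1\pm\beta')&=(\sigma+\sigma'')\cos\beta,\\
\ell_\pm&=\sigma\cos\beta\pm\sigma'\sin\beta\mp j'(\chi\pm\beta).
\end{split}
\label{mirror}
\end{equation}

We call $j$ \emph{admissible} if Eqs.~(\ref{string}) have a smooth solution with $\sigma(\chi+\pi)=\sigma(\chi)$, $\beta(\chi+\pi)=-\beta(\chi)$, $\beta(0)=0$, $|\beta|<\pi/2$ and $\ell_\pm>0$. Equation~(\ref{mirror}) then yields $\sigma+\sigma''>0$ and $|\beta'|<1$. So the boundary is an oval of positive curvature and $g$ is a diffeomorphism.

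The Jacobian of Eqs.~(\ref{string}) with respect to $(\sigma,\beta)$ is $(\ell_++\ell_-)\cos\beta\neq0$. By the implicit function theorem, admissibility survives small smooth changes of $j$, after rotating the zero of $j$ back to $\phi=0$. The oval is analytic when $j$ is a finite Fourier series. The choice $j=c\sin\phi$ gives $\sin\beta=c\sin\chi$ and $\sigma=\cos\beta$, which is the ellipse of eccentricity $c$.

Since $\beta$ vanishes only where $j$ does, $g$ moves every point of $(0,\pi)$ towards $0$. Moreover $g'=\ell_+/\ell_-$, so
\begin{equation}
g'(\pi)=\frac1{g'(0)}=\frac{1+j'(0)}{1-j'(0)}=:e^{\lambda}.
\end{equation}
The orbit along the major axis is therefore a saddle. After the identification of $\phi$ with $\phi+\pi$, the curve $\Sigma:J=|j(\phi)|$ is a non-split homoclinic loop of this saddle. We call the invariant region $|J|\le|j(\phi)|$ the \emph{island}, and study its outer side $J>|j(\phi)|$.

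Let $e^{\lambda t}$ and $e^{-\lambda s}$ be coordinates that linearize $g$ at $\pi$ and at $0$, respectively. Extend $t$ and $s$ to $(0,\pi)$ by requiring that each increases by $1$ under $g$. Then
\begin{equation}
s=G(t),\qquad G(t+1)=G(t)+1,\qquad G'>0 .
\label{G}
\end{equation}
The function $G$, defined up to translations of $t$ and $s$, is the Mather invariant of $g$ \cite{Mather}. For the ellipse $\tan(g/2)=e^{-\lambda}\tan(\phi/2)$, and $G$ is a translation. For our ovals it is almost arbitrary. The proof adapts the device of McMillan and Herman of building a twist map from its invariant curve \cite{McM,Her}.

\begin{lemma}
\label{real}
Let $\lambda_*>0$, and let $G_*$ be a smooth function with the periodicity and monotonicity in Eq.~(\ref{G}). There is an admissible finite Fourier series $j$ whose pair $(\lambda,G)$ is arbitrarily close to $(\lambda_*,G_*)$ in $\mathbb R\times C^2$.
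\end{lemma}

\Proof
Take an increasing diffeomorphism $\vartheta$ of $\mathbb R$ that is the identity near $-\infty$ and equals $G_*^{-1}$ near $+\infty$. For $x>0$ put $t(x)=\vartheta(-\lambda_*^{-1}\ln x)$, and define $\hat g$ by $t(\hat g(x))=t(x)+1$. Then $\hat g(x)<x$, and $\hat g(x)=e^{-\lambda_*}x$ outside a compact subset of $(0,\infty)$. The invariant of $\hat g$ between $\infty$ and $0$ is $G_*$, because $G_*(t(x))=-\lambda_*^{-1}\ln x$ for small $x$.

Define $j_0(\phi)$ parametrically by
\[
\phi=\tfrac12[x+\hat g(x)],\qquad j_0=\tfrac12[x-\hat g(x)].
\]
Then $j_0>0$ and $|j_0'|<1$. Outside a compact set $j_0=c\phi$ with $c=\tanh(\lambda_*/2)$, and we use this formula for $\phi\le0$ too. For small $\varepsilon$ let
\[
j_\varepsilon(\phi)=c\sin\phi+\varepsilon j_0(\phi/\varepsilon)-c\phi,\qquad 0\le\phi\le\pi,
\]
extended antiperiodically.

Fix a large $M$. If $\chi$ is at least $M\varepsilon$ away from the multiples of $\pi$, the solution for the ellipse still solves Eqs.~(\ref{string}). For $|\chi|\le2M\varepsilon$ put $\chi=\varepsilon\bar\chi$ and $\beta=\varepsilon\bar\beta$. The equations become $\sigma=1+O(\varepsilon^2)$ and
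\[
2\bar\beta=j_0(\bar\chi+\bar\beta)+j_0(\bar\chi-\bar\beta)+O(\varepsilon^2),
\]
with errors bounded together with all derivatives in the scaled variables. Since $|j_0'|<1$, the limiting equation has a unique solution, which is nondegenerate. It persists for small $\varepsilon$ and matches the ellipse on the overlap. Also $\ell_\pm=1\mp j_0'+O(\varepsilon^2)>0$. Hence $j_\varepsilon$ is admissible.

The scaled map $g$ converges smoothly to the map $\phi\mapsto\tilde\phi$ defined by $\tilde\phi+j_0(\tilde\phi)=\phi-j_0(\phi)$. This is $\hat g$ in the coordinate $x=\phi+j_0(\phi)$, which is linear near $0$ and $\infty$. Outside an interval of fixed size in the scaled variable, $g$ is the map of the ellipse. So $G$ is determined by a fixed number of iterates, and it tends to $G_*$ as $\varepsilon\to0$.

Finally, fix $\varepsilon$ and truncate the Fourier series of $j_\varepsilon$ at high order. The linearizing coordinate at $0$ is $\lim e^{n\lambda}g^n$. This limit converges with its derivatives, uniformly for nearby maps, and the same holds for $g^{-1}$ at $\pi$. Therefore $(\lambda,G)$ changes arbitrarily little.
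\done

Near the minor axis these ovals are arbitrarily $C^\infty$-close to the ellipse. By the KAM theorem, the island then contains a positive measure of invariant curves around the minor axis orbit.

We now derive the mapping outside $\Sigma$, following the construction of Ref.~\cite{KK}. Let $j$ be analytic. By Moser's theorem \cite{Moser} there are analytic coordinates near the saddle, with area element a constant times $du\,dv$, in which
\[
f(u,v)=(ue^{\nu(E)},ve^{-\nu(E)}),\quad E=uv,\quad \nu(0)=\lambda .
\]
We take the outer side to be $u,v>0$ and put
\[
t=\frac{\ln u}{\nu(E)},\quad s=-\frac{\ln v}{\nu(E)},\quad d=s-t=-\frac{\ln E}{\nu(E)}.
\]
We scale $u$ and $v$ so that $t$ and $s$ agree on $\Sigma$ with the previous coordinates. Both increase by $1$ at each collision. We call $d$ the \emph{depth}; it tends to infinity at $\Sigma$.

An orbit $z_n$ close to $\Sigma$ alternates between passages near the saddle and loops along $\Sigma$. During the $k$th passage, which precedes the $k$th loop, the numbers
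\[
s_{k-1}=s(z_n)-n,\qquad t_k=t(z_n)-n
\]
are constant, and the depth is $d_k=s_{k-1}-t_k$. The $k$th loop starts at time $-t_k+O(1)$.

A loop takes a bounded number of iterates and preserves $\Sigma$. Hence
\[
s_k=G(t_k)+E_k\,a_1(t_k,E_k),\qquad E_{k+1}=E_k\,a_2(t_k,E_k),
\]
where $a_1$ and $a_2$ are smooth up to $E=0$ and $1$-periodic in $t$. The area element is proportional to $\nu\,dt\,dE$ before the loop and to $\nu\,ds\,dE$ after it, so $a_2(t,0)=1/G'(t)$. Define
\begin{equation}
D(t)=-\lambda^{-1}\ln G'(t),\qquad \Psi(t)=t+G(t)+D(t).
\label{D}
\end{equation}
Then $d_{k+1}=d_k-D(t_k)+O(d_ke^{-\lambda d_k})$. Since $t_{k+1}=s_k-d_{k+1}$, the mapping $F:(s_{k-1},t_k)\mapsto(s_k,t_{k+1})$ is
\begin{equation}
F(s,t)=\big(G(t),\ \Psi(t)-s\big)+O(de^{-\lambda d}).
\label{F}
\end{equation}
The first and second derivatives of the error obey the same bound.

Two further facts will be used. First, the time from the start of one loop to the start of the next is
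\begin{equation}
t_k-t_{k+1}+O(1)=d_{k+1}+O(1).
\label{time}
\end{equation}
Second, $F$ commutes with $(s,t)\mapsto(s+1,t+1)$. Modulo this shift, the states $(s,t)$ form a section that is crossed once per loop, and on it the invariant area is
\begin{equation}
d\mu\asymp e^{-\lambda d}\,ds\,dt .
\label{area}
\end{equation}

\section{Escaping particles results for the static boundary}
\label{sec3}

We first measure the stickiness of the island itself, with a hole that does not touch it. For small $\eta>0$ consider the collar $U$ and the hole $\Lambda$ given by
\[
U=\{0<J-|j(\phi)|<\eta\},\qquad \Lambda=\{J-|j(\phi)|\ge\eta\}.
\]
Let $P(n)$ be the fraction of the area of $\Lambda$ whose first $n$ iterates avoid $\Lambda$, and hence lie in $U$.

\begin{theorem}
\label{th1}
Fix $\lambda_*>0$ and an integer $A\ge10$ such that $K=e^{\lambda_*(A-2)}\ge1000$. There is an analytic oval of positive curvature, with $\lambda$ arbitrarily close to $\lambda_*$, such that for every sufficiently small $\eta$
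\begin{equation}
P(n)\asymp\exp\big(-\lambda\sqrt{An}\,\big),\qquad n\ge1 .
\label{law1}
\end{equation}
The same holds for all admissible finite Fourier series $j$ sufficiently $C^\infty$-close to the one constructed.
\end{theorem}

\Proof
We choose $G$ so that every loop belongs to a steady inward drift, to a steady outward drift, or to a strongly unstable horseshoe. The horseshoe is of the anti-integrable type \cite{AA}.

\medskip\noindent{\it The choice of $G$.}
By Eq.~(\ref{D}), $\Psi$ is constant along the solutions of $G'=\exp[\lambda_*(t+G-\Psi)]$. In the unit square of the $(t,G)$ plane we take two of them. The solution through $(0,0)$ with $\Psi=A+\frac23$ has slope at most $1/K$. The solution through $(1,1)$ with $\Psi=-A+\frac43$ has slope at least $K$. They meet within $1/K$ of $(1,0)$ in each coordinate.

Joined and extended periodically, they form an increasing graph with two corners per period. At one corner $\Psi$ jumps from $A+\frac23$ down to $-A+\frac43$, and at the other it jumps up to $A+\frac83$. In total the jumps cross $4A$ integers.

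We round each corner over an interval of length $w$. There we replace $D$ by $(1-\zeta)D_{\rm left}+\zeta D_{\rm right}$, where $\zeta$ is a fixed smooth step, with positive derivative in its interior, rescaled to that interval. We then add a constant $O(w)$ to $D$ to restore $G(1)-G(0)=1$. Call the resulting functions $G_*$, $D_*$ and $\Psi_*$.

The circle $t$ mod $1$ splits into the nearly horizontal arc $\HH$, the nearly vertical arc $\VV$, and the union $\CC$ of the two corner intervals. On a corner interval, $\Psi_*$ differs from its left value by $\zeta$ times the jump, up to $O(w)$. Its derivative is $\zeta'$ times the jump, up to $O(1)$. Put $\rho=1/100$. Given a small $\delta$ and a large $\Gamma$, the following therefore hold for small $w$.
\begin{itemize}
\item[(a)] If $t\notin\HH$ then $\|t\|\le\rho/2$. If $t\notin\VV$ then $\|G_*(t)\|\le\rho/2$.
\item[(b)] For $0\le t\le1$, $\Psi_*$ is $\delta$-close in $C^1$ to $A+\frac23$ on $\HH$, and to $-A+\frac43$ on $\VV$.
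\item[(c)] The set where $\|\Psi_*\|\le\frac14$ consists of $4A$ intervals per period, all in $\CC$. On them $|\Psi_*'|\ge\Gamma+G_*'+2$.
\item[(d)] $G_*'\le2/K$ on $\HH$ and $G_*'\ge K/2$ on $\VV$. Everywhere $|D_*|\le A+1$.
\end{itemize}

We take $\delta$ small compared with $\rho$ and $\lambda_*$. We take $\Gamma$ so large that, for $\lambda$ near $\lambda_*$,
\begin{equation}
\Theta:=e^{-\lambda/4}+4Ae^{3\lambda A}/\Gamma<1 .
\label{Theta}
\end{equation}
Now apply Lemma~\ref{real}, and then choose $\eta$ small. By Eq.~(\ref{F}), at all depths met in $U$ the map $F$ is $\delta$-close in $C^1$ to
\begin{equation}
(s,t)\mapsto\big(G_*(t),\ \Psi_*(t)-s\big).
\label{model}
\end{equation}
After cutting off the error term we may assume this on the whole plane. Apart from $\lambda$ being near $\lambda_*$, nothing else about the oval is used below, which will give the last claim of the theorem.

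\medskip\noindent{\it Itineraries.}
Give loop $k$ the symbol $\HH$, $\VV$ or $\CC$ according to $t_k$. Properties (a) and (b) and Eq.~(\ref{model}) give two rules.
\begin{itemize}
\item[(i)] If loop $k$ is $\HH$ and loop $k-1$ is not $\VV$, then $\|t_{k+1}-\frac23\|\le\rho$, so loop $k+1$ is $\HH$.
\item[(ii)] If loop $k$ is $\VV$ and loop $k+1$ is not $\HH$, then $\|s_{k-1}-\frac13\|\le\rho$, so loop $k-1$ is $\VV$.
\end{itemize}
By induction, an $\HH$ preceded by a symbol other than $\VV$ is followed only by $\HH$'s. Likewise, a $\VV$ followed by a symbol other than $\HH$ is preceded only by $\VV$'s.

Between the initial run of $\VV$'s and the final run of $\HH$'s, the itinerary is thus a string of the two \emph{letters} $\CC$ and $\VV\HH$, apart from at most one symbol at each end. By (a), the state between two letters lies in
\[
Q=\{\|s\|\le\rho,\ \|t\|\le\rho\}.
\]
Discarding the first and last letters, we find that every stay in $U$ has an itinerary
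\begin{equation}
\VV\cdots\VV\ \ W\ \ \HH\cdots\HH
\label{itin}
\end{equation}
with at most three extra loops on each side of $W$. Here $W$ is a word whose letters all begin and end in $Q$. Any of the three parts may be empty.

Consider the final run. All its states, except the first two, are within $\rho$ of $(0,\frac23)$ mod $1$ in each coordinate. So the depth is within $2\rho$ of $\frac13+\mathbb Z$. It decreases at each loop by $D_*+O(\delta)$, where $D_*=\Psi_*-t-G_*$, and this is within $3\rho$ of $A$. Errors therefore cannot accumulate: $k$ loops lower the depth by $kA+O(1)$. In the initial run the states are near $(\frac13,0)$ mod $1$, except for the last one. In the same way, $k$ loops raise the depth by $kA+O(1)$.

In $Q$ the depth is within $2\rho$ of an integer, which we call the \emph{level}. By (d), a letter $\CC$ changes the level by at most $2A$. For a letter $\VV\HH$, the intermediate state is within $2\rho$ of $(\frac23,\frac13)$ mod $1$, by Eq.~(\ref{model}) applied to each of its two loops. The two values of $D_*$ are then within $3\rho$ of $-A-\frac13$ and of $A+\frac13$. So this letter preserves the level, and on its first loop
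\begin{equation}
G_*'=e^{-\lambda_*D_*}\ge e^{\lambda_*(A+0.3)} .
\label{expV}
\end{equation}

\medskip\noindent{\it Expansion.}
Call a graph $s=\xi(t)$ over an interval \emph{unstable} if $|\xi'|\le1$ and it lies in one square of $Q$.

If a point of such a curve performs a letter $\CC$ ending in $Q$, then $\|\Psi_*(t)\|\le2\rho+\delta$. So $t$ is in one of the $4A$ intervals in (c). On that interval the image $(s_1,t_1)$ satisfies
\[
|dt_1/dt|\ge\Gamma+G_*',\qquad |ds_1/dt|\le G_*'+2\delta .
\]
The coordinate $t_1$ is monotone and stays within $\frac14+2\rho$ of one integer, while $\|s_1\|\le\rho$. The part that lands in $Q$ is therefore a single unstable curve, stretched in $t$ by at least $\Gamma$.

For a letter $\VV\HH$, let $t$ run over the part of the curve with $t\in\VV$. The first image has $t_1\in\HH$, $ds_1/dt=G_*'(t)+O(\delta)$ and $|dt_1/dt|\le2$. By (b) and (d), the second image satisfies
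\[
|dt_2/dt|\ge(1-2\delta)G_*'(t),\qquad |ds_2/dt|\le1+\delta G_*'(t).
\]
The monotone coordinate $t_2$ stays in an integer translate of $[-\frac13-2\rho,\frac23+2\rho]$, while $\|s_2\|\le\rho$. Again the part that lands in $Q$ is a single unstable curve. By Eq.~(\ref{expV}) it is stretched by at least $e^{\lambda(A+1/4)}$, provided $\lambda$ is close enough to $\lambda_*$.

Let $W$ have $m$ letters $\VV\HH$ and $r$ letters $\CC$, with one of the $4A$ intervals specified for each $\CC$. On a segment $s=$ const in $Q$, the points that follow $W$ form an interval whose final image has $t$-length at most $2\rho$. By Eq.~(\ref{area}), the states at level $d$ that follow $W$ have area at most
\begin{equation}
C\,e^{-\lambda d}\,e^{-\lambda(A+1/4)m}\,\Gamma^{-r}.
\label{word}
\end{equation}
Here and below $C$ denotes constants independent of $n$, $d$ and $W$.

\medskip\noindent{\it Upper bound.}
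For each particle entering $U$ from $\Lambda$, mark the state at the start of $W$, and let $d$ be its level. If $W$ is empty, mark the state at the end of the initial run and let $d$ be the integer nearest to its depth; the bound (\ref{word}) still holds with $m=r=0$. The map from the injection point to the marked state is injective, since following the orbit backwards to $\Lambda$ inverts it. It also preserves area.

We estimate the duration of the stay by Eq.~(\ref{time}). The incomplete passages at entry and exit have bounded depth, so they take a bounded time. Put $\bar d=d+2Ar$. Each of the two runs lasts at most $\bar d^2/(2A)+O(\bar d+1)$ collisions. The word $W$ has $2m+r$ loops, each of depth at most $\bar d+O(1)$. With
\[
Y=\bar d+A(m+r)=d+Am+3Ar,
\]
the duration is at most
\[
\frac{\bar d^2}{A}+(2m+r)\bar d+C(Y+1)\le\frac{Y^2}{A}+C(Y+1).
\]
A stay of $n$ collisions therefore requires $Y\ge\sqrt{An}-C$.

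The bound (\ref{word}) equals $Ce^{-\lambda Y}e^{-\lambda m/4}(e^{3\lambda A}/\Gamma)^r$. For each word, the sum over the allowed $d$ is geometric. Summing next over the words with $k$ letters gives
\[
P(n)\le C\,e^{-\lambda\sqrt{An}}\sum_{k\ge0}\Theta^k ,
\]
and the series converges by Eq.~(\ref{Theta}).

\medskip\noindent{\it Lower bound.}
Take the states within $\rho$ of $(\frac13,\frac23)$ mod $1$ whose depth is within $1$ of a large number $d$. They have area $\asymp e^{-\lambda d}$. By (a), the loop before such a state is $\VV$ and the loop after it is $\HH$. By Eq.~(\ref{model}), the next value of $t$ is near $\frac13$ and the previous value of $s$ is near $\frac23$. So the itinerary contains $\VV\VV\HH\HH$, and by the two rules it is $\cdots\VV\VV\HH\HH\cdots$ throughout.

The depth thus falls by $A$ per loop in both directions of time. The orbit stays in $U$ until the depth is bounded, and then reaches $\Lambda$. By Eq.~(\ref{time}) the stay lasts $d^2/A+O(d)$ collisions. Each such stay contains exactly one of the chosen states. Taking $d=\sqrt{An}+C$ gives $P(n)\ge C^{-1}e^{-\lambda\sqrt{An}}$.
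\done

The proof also shows that the collar contains no secondary island, however small. An orbit that stays in $U$ for all past and future times consists entirely of letters. By Eq.~(\ref{word}), the states that begin $k$ letters have area at most $C\Theta^k$, so these orbits have area zero.

Let us now make the hole an arc of the boundary, as in Ref.~\cite{LD}. Such a hole necessarily meets $\Sigma$. We inject a beam formed by the chords that leave the hole and lie in $U$. Its density in position and angle may be uniform, or any density bounded above and below. In this case $G$ need not be far from a translation.

\begin{theorem}
\label{th2}
Let $j$ be an admissible finite Fourier series. Suppose that $D(t_*)=0$ and $D'(t_*)>0$ for some $t_*$, and define $\kappa>0$ by $2\cosh\kappa=2+D'(t_*)$. There are arbitrarily short arcs of the boundary such that, for every sufficiently small $\eta$, the recurrence time distribution of the beam to the arc satisfies
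\begin{equation}
P(n)\asymp n^{1/4}\exp\big(-2\sqrt{\lambda\kappa n}\,\big),\qquad n\ge1 .
\label{law2}
\end{equation}
\end{theorem}

The hypothesis is open in $(\lambda,G)$, so Lemma~\ref{real} provides such ovals. The oval of Theorem~\ref{th1} is one of them, because $D_*$ crosses zero steeply at the upward jump.

\medskip
\Proof
The points of $\Sigma$ with $0<\phi<\pi$ hit the boundary at $\chi\in(0,\pi)$, and $\chi$ is a decreasing function of $t$. Choose a small $\omega>0$ and a large integer $N$. Let the hole be the arc that corresponds to
\[
\omega<t-t_*+2N<2-\omega .
\]
Its length tends to zero as $N\to\infty$.

During loop $k$, the orbit of $f$ hits the boundary at $\chi_n\in(0,\pi)-k\pi$, for a suitable origin of $k$. The true collision is at $\chi_n+n\pi$. Hence the hole can be hit only when $n-k$ is even. Since $t(z_n)=t_k+n$, the particle survives loop $k$ exactly when
\begin{equation}
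t_k+k\in[t_*-\omega,\,t_*+\omega]+2\mathbb Z ,
\label{window}
\end{equation}
with the endpoints shifted by $O(E_k)$.

For two consecutive surviving loops, $t_k-t_{k+1}$ is within $3\omega$ of an odd integer $q$. In the window (\ref{window}) we have $D=O(\omega)$, and $t_k-s_k$ is constant up to $O(\omega)$. So $t_k-t_{k+1}=d_{k+1}+t_k-s_k$ changes by $O(\omega)$ from one loop to the next. For small $\omega$, the integer $q$ is therefore the same along a whole run of surviving loops. The depth is $q+O(1)$, and $m$ loops take $mq+O(q)$ collisions.

Up to an integer shift, such a run is an orbit of $F+(q,q)$ that stays near the point $(G(t_*)+q,\,t_*)$. This point is fixed by the leading term of that map, since $D(t_*)=0$. There $G'=1$, so the Jacobian matrix has determinant $1$ and trace $\Psi'(t_*)=2\cosh\kappa$. By Eq.~(\ref{F}), these maps converge in $C^2$ as $q\to\infty$, after a translation. For large $q$ each has a hyperbolic fixed point with multipliers $e^{\pm\kappa_q}$, where
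\[
\kappa_q=\kappa+O(qe^{-\lambda q}).
\]

We use the volume lemma of Bowen and Ruelle \cite{BR}. For such a fixed point, it states that the points whose first $m$ iterates stay in a given small ball around it have area $\asymp e^{-\kappa_qm}$. The constants depend only on the radius, the hyperbolicity and the $C^2$ bounds, so they are uniform in $q$. Condition (\ref{window}) is enclosed between two conditions of this form. By Eq.~(\ref{area}), the states that begin $m\ge2$ surviving loops with a given $q$ have area
\[
S_q(m)\asymp e^{-\lambda q-\kappa_qm}.
\]

Those whose previous loop met the hole have area $S_q(m)-S_q(m+1)$. They correspond, by an area preserving bijection, to injected particles, and for large $q$ all these particles belong to the beam. The difference is non-increasing in $m$. It is thus at least $[S_q(m)-S_q(m+M)]/M$, and taking $M$ large and fixed shows that it is $\asymp S_q(m)$.

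Particles that survive fewer than two loops contribute at most $Ce^{-\lambda n/3}$ to $P(n)$, by Eqs.~(\ref{time}) and (\ref{area}). For the others $m=n/q+O(1)$. Hence $P(n)$ is bounded above and below by constant multiples of
\[
\sum_{q\ {\rm odd},\ q\ge q_0}\exp\big(-\lambda q-\kappa_qn/q\big),
\]
where the large constant $q_0$ may differ in the two bounds. The terms with $q<\lambda^{-1}\ln n$ are negligible, since $\kappa_q\ge\kappa/2$. In the remaining terms, replacing $\kappa_q$ by $\kappa$ costs a bounded factor. With $q_n=\sqrt{\kappa n/\lambda}$ we have
\[
\lambda q+\kappa n/q=2\sqrt{\lambda\kappa n}+\lambda(q-q_n)^2/q .
\]
The sum of $\exp[-\lambda(q-q_n)^2/q]$ is $\asymp\sqrt{q_n}$, which proves Eq.~(\ref{law2}).
\done

Let us compare the two cases. In Theorem~\ref{th1} the typical long-lived particle drifts steadily towards the island and then steadily away. In Theorem~\ref{th2} it stays near one of infinitely many hyperbolic periodic orbits, whose periods $q$ grow while their multipliers remain bounded. Equation~(\ref{law2}) is then a superposition of exponential decays, a familiar source of stretched exponentials. In both cases the exponent $1/2$ arises because the time per loop and the number of loops are each of order $\sqrt n$.

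\section{Time dependent oval billiard and glancing particles}
\label{sec4}

Glancing orbits play no role above. They lie in the hole in Theorem~\ref{th1} and are not injected in Theorem~\ref{th2}. Such orbits are a known source of algebraic tails \cite{CZ}, and a short argument shows that they must be left out if a stretched exponential is to be seen at all times. We give it for the model of Ref.~\cite{LD}, whose boundary at time $\tau$ is
\[
R_b(\theta,\tau)=1+\epsilon[1+a\cos\tau]\cos(p\theta).
\]
Here $\epsilon,a\ge0$ and $\epsilon(1+a)<1$, and the static case is $a=0$. The hole is $0<\theta<h$ with $h<2\pi$. Particles start at $\tau=0$ with speed $V_0>0$. Their position $\theta_0\in(0,h)$ and their angle $\alpha_0\in(0,\pi)$ with the tangent are uniformly distributed.

\begin{theorem}
\label{th3}
For all these parameter values there is $C>0$ such that $P(n)\ge C^{-1}n^{-2}$. If $\alpha_0$ is weighted by $\sin\alpha_0$, then $P(n)\ge C^{-1}n^{-3}$.
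\end{theorem}

\Proof
Let $\Delta=R_b(\theta,\tau)-R_p$ be the radial gap between the wall and the particle, whose radius is $R_p$. In free flight, $\ddot\Delta$ is a smooth function of position, velocity and time. Consider the state at $\theta=0$, $\tau=0$ that is tangent to the wall and moves towards negative $\theta$. With $R_0=1+\epsilon(1+a)$, it has
\[
\ddot\Delta=-\frac{V_0^2}{R_0}-\frac{\epsilon(1+a)p^2V_0^2}{R_0^2}-\epsilon a<0 .
\]
In a small neighborhood of this state, $\ddot\Delta$ and $\dot\theta$ are negative and bounded away from zero.

A particle that leaves the wall there with small $\dot\Delta=w_k>0$ returns after a time $\asymp w_k$, with $\dot\Delta=-w_k+O(w_k^2)$. The elastic collision reverses $\dot\Delta$ and changes the velocity by $O(w_k)$. Hence $w_{k+1}=w_k+O(w_k^2)$, and position, velocity and time change by $O(w_k)$ per collision.

By induction there is $c_1>0$ such that, for small $\theta_0$ and $w_0$ and for $k\le c_1/w_0$, we have $w_0/2\le w_k\le2w_0$ and the orbit stays in the neighborhood. Meanwhile $\theta$ decreases by at least $c_2w_0$ in each flight, for some $c_2>0$. If $\theta_0<c_2w_0$, all these collisions occur at small negative $\theta$, outside the hole.

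The wall is at rest at $\tau=0$, so $w_0$ is comparable to the angle between the initial velocity and the wall. The set $\theta_0<c_2w_0$, $w_0<c_1/n$ therefore has measure $\asymp n^{-2}$, or $\asymp n^{-3}$ with the weight $\sin\alpha_0$.
\done

The argument is local, and applies equally to any static table with positive curvature at an end of the hole. For the uniform ensemble of Ref.~\cite{LD}, it shows that the stretched exponential at $\epsilon=0.1$, the power $2.431$ at $\epsilon=0.07$, and the exponential decays with a moving boundary can each describe only a finite range of times.

\section{Concluding remarks}
\label{sec5}

We have shown that a stretched exponential can be the true asymptotic law for the stickiness of a KAM island in an analytic oval billiard. In the notation of Eq.~(\ref{fit}), Theorem~\ref{th1} gives $\gamma=1/2$ and $b=-\lambda\sqrt A$, with a bounded prefactor. For a beam injected through a small hole in the boundary, Theorem~\ref{th2} gives $\gamma=1/2$ and $b=-2\sqrt{\lambda\kappa}$, with a prefactor of order $n^{1/4}$. When all angles are injected, glancing orbits force a tail no faster than a power law, whether or not the boundary moves.

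Both stretched exponential laws are stable within the family of ovals defined by Eqs.~(\ref{string}), but a general perturbation of the boundary splits the separatrix. We have not proved that the hump observed in Ref.~\cite{LD} is due to the present mechanism. It would be interesting to determine how long these laws persist when the splitting is small but not zero, and which decay replaces them afterwards.

\end{document}
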